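\documentclass[a4paper,12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\usepackage[mathscr]{euscript}
\usepackage[margin=1in]{geometry}

\newtheorem{theorem}[equation]{Theorem}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{proposition}[equation]{Proposition}
\newtheorem{corollary}[equation]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[equation]{Definition}
\theoremstyle{remark}
\newtheorem{example}[equation]{Example}
\newtheorem{remark}[equation]{Remark}
\numberwithin{equation}{section}

\newcommand{\X}{\mathsf{X}}
\newcommand{\Y}{\mathsf{Y}}
\newcommand{\alf}{\mathscr{A}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\CL}{\mathcal{L}}
\newcommand{\CO}{\mathcal{O}}
\newcommand{\CT}{\mathcal{T}}
\newcommand{\CU}{\mathcal{U}}
\newcommand{\CW}{\mathcal{W}}
\newcommand{\CZ}{\mathcal{Z}}
\newcommand{\TO}{\widetilde{\mathcal{O}}}
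\newcommand{\HK}{\widehat{K}}
\newcommand{\dom}{\operatorname{dom}}

\title[Conjugacy invariants for subshifts]{Complete conjugacy invariants for one-sided subshifts over arbitrary alphabets}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Boava, de Castro, Gon\c{c}alves and van Wyk attach a C*-algebra $\TO_\X$ to a subshift $\X$. For arbitrary alphabets, we prove that a homeomorphism of Ott--Tomforde--Willis subshifts is a conjugacy exactly when some *-isomorphism of these algebras intertwines the corresponding weighted gauge automorphisms. No subalgebra has to be preserved. One automorphism suffices for countable alphabets, and we find the optimal number for the others. For the product topology $\TO_\X$ is not a conjugacy invariant, and we construct a larger C*-algebra for which the same characterization holds. In both settings a non-selfadjoint subalgebra, with no further structure, is a complete invariant. We also characterize diagonal-preserving isomorphism by orbit equivalence, without countability or condition (L).
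\end{abstract}

\maketitle

\section{Introduction}

Deciding whether two subshifts are conjugate is a basic problem of symbolic dynamics, and since the work of Cuntz and Krieger \cite{CK} it has had a counterpart in operator algebras. Over finite alphabets the translation is well understood. Brix and Carlsen \cite{BC} describe one-sided conjugacy of general subshifts through their covers and C*-algebras. Matsumoto \cite{Mat} detects conjugacy of irreducible Markov shifts by diagonal-preserving isomorphisms that intertwine all weighted gauge actions. Armstrong, Brix, Carlsen and Eilers \cite{ABCE} extend this to second-countable Deaconu--Renault systems, and show that the diagonal is then preserved automatically. Brix \cite[Corollary~4.5]{Brix} gives a version for subshifts $\X$ over finite alphabets, for isomorphisms that preserve $C(\X)$.

Over an infinite alphabet there are two notions of conjugacy. One refers to the product topology of $\X$, the other to the compact space $\X^{OTW}$ of Ott, Tomforde and Willis \cite{OTW}. Building on \cite{BCGW1}, Boava, de Castro, Gon\c{c}alves and van Wyk \cite{BCGW2} define a C*-algebra $\TO_\X$ and prove the following for countable alphabets. A homeomorphism $h:\X^{OTW}\to\Y^{OTW}$ is a conjugacy if and only if there is an isomorphism $\TO_\X\to\TO_\Y$ which implements $h$ and which, along some homeomorphism of the covers, intertwines all the weighted actions coming from the covers \cite[Theorem~6.9]{BCGW2}. For the product topology they deduce invariance under isometric conjugacy \cite[Theorem~6.13]{BCGW2}.

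Our aim is to characterize both notions of conjugacy over every alphabet. Theorem~\ref{otw} removes from \cite[Theorem~6.9]{BCGW2} the countability of the alphabets, the requirement that the isomorphism implement $h$, and all reference to the covers. What remains is equivariance for a sufficiently rich family of weights on $\Y^{OTW}$. When the alphabet is countable, one explicit weight, and hence one automorphism, is enough (Corollary~\ref{single}). The number of weights we use is optimal for every infinite cardinality of the alphabet (Remark~\ref{optimal}).

For the product topology, $\TO_\X$ is not even invariant under bi-Lipschitz conjugacy (Example~\ref{block}). We therefore embed it in a C*-algebra $\CO^{SC}_\X$, built from the Stone--\v{C}ech compactification, which equals $\TO_\X$ when the alphabet is finite. Theorem~\ref{product} characterizes topological conjugacy of arbitrary subshifts in terms of $\CO^{SC}_\X$. This algebra is not separable in general, so the theorem depends on having an argument free of countability assumptions. There is a reason for the size: even for countable Markov shifts, no complete invariant given by the isomorphism class of a separable C*-algebra can be computed in a Borel way (Proposition~\ref{analytic}).

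These theorems start from a given homeomorphism. Theorem~\ref{bare} does not: for each notion of conjugacy, a natural non-selfadjoint subalgebra is a complete invariant, merely as a complex algebra. Its proof follows the method of characters and $2\times2$ representations of Davidson and Katsoulis \cite{DK}, who treat everywhere defined proper maps. The new ingredient is a factorization lemma that replaces their automatic continuity argument.

Lastly, Theorem~\ref{coe} removes countability from the orbit equivalence theorem \cite[Theorem~6.7]{BCGW2}, and replaces condition (L) by the exact condition needed. The graph case is in \cite{AER,CW}, and the idea of correcting an orbit equivalence at isolated periodic points comes from there and from \cite{CEOR}. For countable Boolean dynamical systems, de Castro and Kang \cite{CaK} have a related result for orbit equivalences that preserve essential stabilisers.

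Section~\ref{symbolic} introduces the two compactifications and their covers, and Section~\ref{algebras} introduces the algebras. Section~\ref{examples} contains the examples that delimit our results. The main theorems are proved in Section~\ref{dynamical}.

\section{Symbolic Dynamics}\label{symbolic}

We use the notation of \cite{BCGW2}. Let $\N=\{0,1,2,\ldots\}$ and let $\alf$ be any set. Give $\alf^\N$ the complete ultrametric $d(x,y)=2^{-\min\{k:x_k\ne y_k\}}$. A \emph{subshift} is a nonempty closed set $\X\subseteq\alf^\N$ that is invariant under the shift $\sigma$. Letters that do not occur in $\X$ are discarded. A \emph{topological conjugacy} is a shift-commuting homeomorphism of subshifts. The language of $\X$ is $\CL_\X$ and the empty word is $\omega$. For $\alpha,\beta\in\CL_\X$ put
\[C(\alpha,\beta)=\{\beta x\in\X:\alpha x\in\X\},\qquad Z_\beta=C(\omega,\beta),\qquad F_\alpha=C(\alpha,\omega),\]
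and let $\CU$ be the Boolean algebra generated by the sets $C(\alpha,\beta)$.

We consider two \emph{compactifications} $K$ of $\X$, each with a partially defined shift $\sigma:D\to K$.

The first is $K=\X^{OTW}$. It consists of $\X$ and the words $\alpha$ such that $\alpha a\in\CL_\X$ for infinitely many letters $a$. The empty word, if it is present, is written $\vec0$. This is a compact totally disconnected Hausdorff space. Its clopen sets form the Boolean algebra generated by the sets $\CZ(\beta)$ of elements beginning with $\beta$. We take $D=K\setminus\{\vec0\}$, and $\sigma$ deletes the first letter.

The second is the Stone--\v{C}ech compactification $K=\X^{SC}$. The shift extends continuously to $K$, and we restrict the extension to the open set $D$ of points near which it is injective.

Two subshifts will always be compactified in the same way. A \emph{conjugacy} $h:K_1\to K_2$ is a homeomorphism with $h(D_1)=D_2$ and $h\sigma=\sigma h$ on $D_1$. A \emph{fixed point} is a point $x\in D$ with $\sigma x=x$.

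\begin{lemma}\label{compact}
Let $K$ be $\X^{OTW}$ or $\X^{SC}$.
\begin{enumerate}[(i)]
\item $K$ is totally disconnected, $\X$ is a dense $G_\delta$ in $K$, and each $\overline{Z_\beta}$ is clopen.
\item $\sigma:D\to K$ is continuous and locally injective, it is injective on each $\overline{Z_a}\subseteq D$, and $\sigma^{-1}(\X)=\X$.
\item The conjugacies $\X^{OTW}\to\Y^{OTW}$ are those of \cite{OTW,BCGW2}, that is, the length-preserving shift-commuting homeomorphisms. The conjugacies $\X^{SC}\to\Y^{SC}$ are the extensions of the topological conjugacies $\X\to\Y$. In both cases they carry $\X$ onto $\Y$.
\end{enumerate}
\end{lemma}

\begin{proof}
For $\X^{OTW}$ this follows from the definitions, because $\X=\bigcap_n\bigcup_{|\beta|=n}\CZ(\beta)$ and the length of $x$ is $\sup\{n:x\in\dom\sigma^n\}$.

Let $K=\X^{SC}$. Disjoint nonempty closed sets $A,B\subseteq\X$ are separated by the clopen set $\{x:d(x,A)<d(x,B)\}$. Hence they have disjoint closures in $K$, and $K$ is the Stone dual of the clopen algebra of $\X$. We use two classical facts: a completely metrizable space is a $G_\delta$ in its Stone--\v{C}ech compactification, and the points of a metrizable space are exactly the points of this compactification that have a countable neighbourhood base (see \cite{Eng}). The first gives (i). The second shows that every homeomorphism $\X^{SC}\to\Y^{SC}$ carries $\X$ onto $\Y$.

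The shift maps $Z_a$ homeomorphically onto the closed set $F_a$. It therefore sends disjoint clopen subsets of $Z_a$ to sets with disjoint closures, and is injective on $\overline{Z_a}$. If $x\in D$ and $\sigma x\in\X$, then $\sigma$ embeds a clopen neighbourhood of $x$ in $K$. So $x$ has a countable neighbourhood base, and $x\in\X$. This proves (ii). Finally, the extension of a topological conjugacy intertwines the extended shifts, so it preserves $D$. This proves (iii).
\end{proof}

We now build the cover, in the spirit of \cite{Tho,BC,BCGW1}. A \emph{section} is a set $U=V\cap\X$, where $V\subseteq D$ is clopen in $K$ and $\sigma|_V$ is injective. Let $\CU_K$ be the smallest Boolean algebra of subsets of $\X$ which contains the traces of the clopen subsets of $K$ and is closed under
\[A\mapsto\sigma(U\cap A)\qquad\text{and}\qquad A\mapsto U\cap\sigma^{-1}(A)\]
for every section $U$. Using only the sections $Z_a$, these operations produce $F_\alpha$ and then $C(\alpha,\beta)$ from $\X$. Hence $\CU\subseteq\CU_K$.

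For $K=\X^{OTW}$ we have $\CU_K=\CU$. Indeed, every section then belongs to $\CU$ and lies in a finite union of sets $Z_a$. For $U=Z_a$ the two operations are Boolean homomorphisms onto subsets of $F_a$ and $Z_a$, and they send each $C(\alpha,\beta)$ into $\CU$.

The \emph{cover} $\HK$ is the Stone dual of $\CU_K$, with clopen sets $O_A$ for $A\in\CU_K$. There is a canonical map $\iota:\X\to\HK$ with dense image, and a continuous surjection $\pi:\HK\to K$ with $\pi\iota=\mathrm{id}$. For a section $U$, the shift induces a Boolean isomorphism between the members of $\CU_K$ contained in $U$ and those contained in $\sigma(U)$. Dually, we get a homeomorphism $\tau:O_U\to O_{\sigma(U)}$ with $\tau\iota=\iota\sigma$. By density these homeomorphisms agree on overlaps. We obtain the following properties.
\begin{enumerate}
\item[(C1)] $\tau$ is a local homeomorphism with domain $\pi^{-1}(D)$, and $\pi\tau=\sigma\pi$.
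\item[(C2)] If $\xi,\eta\in\dom\tau$, $\pi\xi=\pi\eta$ and $\tau\xi=\tau\eta$, then $\xi=\eta$.
\item[(C3)] $\pi^{-1}(\X)$ is a dense $G_\delta$ in $\HK$ and equals its preimage under $\tau$.
\end{enumerate}
For (C2), note that $\xi$ and $\eta$ lie in a common $O_U$.

\section{C*-algebras of compactified subshifts}\label{algebras}

\subsection{The C*-algebras}
The Deaconu--Renault groupoid of the cover is
\[G=\{(\xi,m-n,\eta):\xi\in\dom\tau^m,\ \eta\in\dom\tau^n,\ \tau^m\xi=\tau^n\eta\}.\]
Its range and source maps are $r(\xi,k,\eta)=\xi$ and $s(\xi,k,\eta)=\eta$, and we call $k$ the \emph{degree}. It is an ample Hausdorff groupoid, its unit space $\HK$ is clopen, and the degree is continuous. Put $\CO(K)=C^*_r(G)$.

We use the following standard facts, which come from the regular representations and need no countability (see \cite[Proposition~II.4.2]{Ren}). An element $b\in\CO(K)$ is determined by a continuous function on $G$, bounded by $\|b\|$, and products are given by convolution. This function vanishes off the units if and only if $b\in C(\HK)$. Restriction to an isotropy group is contractive for the reduced norms.

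We regard $C(K)$ as a subalgebra of $C(\HK)$ through $\pi$. Let $p_A=1_{O_A}$. For a section $U$, let $s_U$ be the characteristic function of $\{(\xi,1,\tau\xi):\xi\in O_U\}$. These elements generate $\CO(K)$. For $A\in\CU_K$ and $f\in C(K)$,
\begin{equation}\label{rel}
\begin{gathered}
s_U^*p_As_U=p_{\sigma(U\cap A)},\qquad s_Up_As_U^*=p_{U\cap\sigma^{-1}(A)},\\
p_Us_U=s_U,\qquad s_Uf=(p_U\cdot f\circ\sigma)s_U,
\end{gathered}
\end{equation}
where $p_U\cdot f\circ\sigma\in C(K)$. Write $s_a=s_{Z_a}$, $s_\alpha=s_{\alpha_1}\cdots s_{\alpha_n}$ and $s_\omega=1$.

A \emph{weight} is a function $u\in C(\HK,\T)$. It defines a continuous cocycle
\[c_u(\xi,m-n,\eta)=\prod_{i<m}u(\tau^i\xi)\prod_{j<n}\overline{u(\tau^j\eta)}\]
and an automorphism $\gamma^u$ of $\CO(K)$ by $\gamma^u(b)(g)=c_u(g)b(g)$. Thus $\gamma^u$ fixes $C(\HK)$ and $\gamma^u(s_U)=us_U$. The constant weights give the gauge action. For $f\in C(\HK,\Z)$, the circle action $z\mapsto\gamma^{z^f}$ is the weighted action of \cite{BCGW2}.

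The algebra $\TO_\X$ of \cite{BCGW2} is the universal unital C*-algebra generated by a unital Boolean representation $\{p_A\}_{A\in\CU}$ and partial isometries $\{s_a\}_{a\in\alf}$ such that $s_\beta s_\alpha^*s_\alpha s_\beta^*=p_{C(\alpha,\beta)}$ for all $\alpha,\beta\in\CL_\X$. We define $\CO^{SC}_\X=\CO(\X^{SC})$.

\begin{proposition}
We have $\TO_\X\cong\CO(\X^{OTW})$, and $\TO_\X$ embeds unitally in $\CO^{SC}_\X$. Both maps preserve the named generators. If $\alf$ is finite, then $\TO_\X=\CO^{SC}_\X$.
\end{proposition}

\begin{proof}
By \eqref{rel}, the defining relations of $\TO_\X$ hold in $\CO(K)$. The resulting homomorphism is gauge-equivariant, and is nonzero on $p_A$ for all $A\neq\emptyset$. Every such homomorphism is injective \cite[Corollary~3.16]{BCGW2}. For $K=\X^{OTW}$ it is onto, since $\CU_K=\CU$ and each $s_U$ is a finite sum of elements $p_Us_a$. If $\alf$ is finite, then $\X^{SC}=\X=\X^{OTW}$.
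\end{proof}

\subsection{Separating families of weights}
For $S\subseteq K$, let $\Z[S]$ be the group of finitely supported integer-valued measures on $S$. For $u\in C(K,\T)$ and $\mu\in\Z[K]$, put $\langle u,\mu\rangle=\prod_xu(x)^{\mu(x)}$.

\begin{definition}
A family $\CW\subseteq C(K,\T)$ \emph{separates} $S$ if, for each nonzero $\mu\in\Z[S]$, some $u\in\CW$ has $\langle u,\mu\rangle\ne1$.
\end{definition}

For instance, the functions $z^f$ with $z\in\T$ and $f\in C(K,\Z)$ separate $K$. Much smaller families also do. Part (ii) below is a variant of the classical lacunary construction of independent Cantor sets.

\begin{lemma}\label{weights}
\begin{enumerate}[(i)]
\item If $z\in\T$ has infinite order, then $\{z^{1_{\CZ(\beta)}}:\beta\in\CL_\X\}$ separates $\X^{OTW}$.
\item Let $\alf$ be countable, and let $\beta_1,\beta_2,\ldots$ list each word of $\CL_\X$ infinitely often. Then $\X^{OTW}$ is separated by the single weight
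\[u_\X=\exp\Big(2\pi i\sum_{n\ge1}2^{-n^2}1_{\CZ(\beta_n)}\Big).\]
\end{enumerate}
\end{lemma}

\begin{proof}
Let $\mu\ne0$. The functions $1_{\CZ(\beta)}$ span the locally constant functions, so $\mu(\CZ(\beta))\neq0$ for some $\beta$. This proves (i).

For (ii), the integers $m_n=\mu(\CZ(\beta_n))$ are bounded and infinitely many are nonzero. Put $t=\sum_nm_n2^{-n^2}$, and take a large $n$ with $m_n\ne0$. Modulo $\Z$, the number $2^{(n-1)^2}t$ equals $\sum_{k\ge n}m_k2^{(n-1)^2-k^2}$. This sum has modulus less than $1$, and it is nonzero because its first term dominates the rest. So $t\notin\Z$ and $\langle u_\X,\mu\rangle=e^{2\pi it}\ne1$.
\end{proof}

Define a groupoid homomorphism $\kappa:G\to\Z[D]$ by
\[\kappa(\xi,m-n,\eta)=\sum_{i<m}\delta_{\pi\tau^i\xi}-\sum_{j<n}\delta_{\pi\tau^j\eta}.\]
Then $c_u(g)=\langle u,\kappa(g)\rangle$ for $u\in C(K,\T)$. By (C3), $\kappa(g)\in\Z[\X]$ whenever $\pi r(g)\in\X$.

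\begin{lemma}\label{chain}
Let $g\in G$ and $\xi=r(g)$.
\begin{enumerate}[(i)]
\item If $\kappa(g)=0$, then $g$ is a unit.
\item If $\kappa(g)=\delta_y$ and $\pi\xi=y$, then $g=(\xi,1,\tau\xi)$.
\item If $\kappa(g)=\delta_y$ and $\pi\xi\ne y$, then $y$ is a fixed point in the forward orbit of $\pi\xi$.
\end{enumerate}
\end{lemma}

\begin{proof}
Write $g=(\xi,m-n,\eta)$ with $\tau^m\xi=\tau^n\eta$. Define $\partial:\Z[D]\to\Z[K]$ by $\partial\delta_x=\delta_x-\delta_{\sigma x}$. The total mass of $\kappa(g)$ is $m-n$, and telescoping gives $\partial\kappa(g)=\delta_{\pi\xi}-\delta_{\pi\eta}$.

In (i) we get $m=n$ and $\pi\xi=\pi\eta$. So $\pi\tau^i\xi=\pi\tau^i\eta$ for $i\le m$, and downward induction with (C2) gives $\xi=\eta$. For (ii), apply (i) to $(\xi,1,\tau\xi)^{-1}g$. In (iii), the equation $\delta_{\pi\xi}-\delta_{\pi\eta}=\delta_y-\delta_{\sigma y}$ forces $\sigma y=y$. Since $y$ has positive mass in $\kappa(g)$, it equals $\sigma^i\pi\xi$ for some $i$.
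\end{proof}

\subsection{The non-selfadjoint algebras}

\begin{definition}
Let $\CT(K)$ be the norm-closed subalgebra of $\CO(K)$ generated by $C(K)$ and the elements $s_U$. Elements of the algebra they generate without closure are called \emph{polynomials}.
\end{definition}

Thus $\CT(\X^{OTW})$ is the closed subalgebra of $\TO_\X$ generated by the $s_a$ and the $s_\alpha s_\alpha^*$. By \eqref{rel}, the polynomials are spanned by the products $fs_{U_1}\cdots s_{U_n}$. Hence each $b\in\CT(K)$ is supported on the arrows $(\xi,n,\tau^n\xi)$ with $n\ge0$. Its value at such an arrow depends only on $n$ and $x=\pi\xi$, and we denote it by $b_n(x)$. We have $|b_n(x)|\le\|b\|$ and
\begin{equation}\label{coeff}
(bc)_n(x)=\sum_{k=0}^nb_k(x)c_{n-k}(\sigma^kx),\qquad b_0=\int_\T\gamma^z(b)\,dz\in C(K).
\end{equation}

\begin{lemma}\label{factor}
Let $x\in K$, and let $b\in\CT(K)$ have $b_0=0$. If $x\notin D$, then $b=fc$. If $x\in\X$, then $b=s_{x_0}b'+fc$. Here $b',c\in\CT(K)$, and $f\in C(K)$ vanishes at $x$.
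\end{lemma}

\begin{proof}
Define a seminorm by $\|b\|_x=\inf_V\|1_Vb\|$, where $V$ runs over the clopen neighbourhoods of $x$ in $K$. If $\|b\|_x=0$, then $b=\lim_V(1-1_V)b$. The Cohen--Hewitt factorization theorem, for the ideal of functions vanishing at $x$, then gives $b=fc$ as required. If $x\notin D$, then $\|b\|_x=0$ for every polynomial with $b_0=0$, and by density for every $b$ with $b_0=0$. This proves the first claim.

Let $x\in\X$, and first let $b$ be any polynomial. Put $\lambda_n=b_n(x)$ and $t_n=s_{x_0\cdots x_{n-1}}$. We claim that
\begin{equation}\label{local}
\|b\|_x^2=\max_{z\in\T}Q(z),\qquad\text{where}\quad Q(z)=\sum_{\sigma^mx=\sigma^nx}\lambda_m\overline{\lambda_n}z^{m-n}\ge0.
\end{equation}
The coefficients $b_n$ are continuous, so $\|b-\sum\lambda_nt_n\|_x=0$, and we may assume that $b=\sum\lambda_nt_n$. Let $q$ be the projection of a sufficiently small cylinder containing $x$. For the finitely many indices involved, $qt_nt_n^*q=q$, and $qt_mt_n^*q=0$ when $\sigma^mx\ne\sigma^nx$. If $x$ is not eventually periodic, then $qbb^*q=\sum|\lambda_n|^2q$, which proves \eqref{local}.

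Otherwise write $x=\alpha\beta^\infty$ with $\alpha$ and $\beta$ as short as possible. If $m>n$ and $\sigma^mx=\sigma^nx$, then $n\ge|\alpha|$ and $m-n=j|\beta|$ for some $j\geq1$. In that case $qt_mt_n^*q=qs_\alpha s_\beta^js_\alpha^*q$. Writing $Q(z)=\sum_je_jz^{j|\beta|}$, we get
\[qbb^*q=qs_\alpha\Big(e_0+\sum_{j>0}\big(e_js_\beta^j+e_{-j}(s_\beta^*)^j\big)\Big)s_\alpha^*q.\]
Dilating the contraction $s_\beta$ to a unitary shows that this has norm at most $\max Q$. Its restriction to the isotropy group of $\iota(x)$ has Fourier transform $Q$, which gives the reverse inequality. This proves \eqref{local}.

Suppose in addition that $b_0=0$, and put $b''=\sum_{n\ge1}\lambda_ns_{x_1\cdots x_{n-1}}$. Then $\|b-s_{x_0}b''\|_x=0$. The pairs $(b,x)$ and $(b'',\sigma x)$ have the same function $Q$, so $\|b''\|_{\sigma x}=\|b\|_x\le\|b\|$. Given $\varepsilon>0$, choose a clopen neighbourhood $V$ of $\sigma x$ such that $b'=1_Vb''$ has norm at most $\|b\|+\varepsilon$. By \eqref{rel} we still have $\|b-s_{x_0}b'\|_x=0$.

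A general $b$ with $b_0=0$ is the sum of an absolutely convergent series of such polynomials. Treat the $k$th term with $\varepsilon=2^{-k}$ and add the results. This gives $b'\in\CT(K)$ with $\|b-s_{x_0}b'\|_x=0$, and the first paragraph applies.
\end{proof}

\section{Examples}\label{examples}

\subsection*{Subshifts given by a map}
For an infinite set $\alf$ and a map $\theta:\alf\to\alf$, let $\X_\theta=\{(a,\theta a,\theta^2a,\ldots):a\in\alf\}$, which we identify with $\alf$. Here $\CU$ consists of the finite and cofinite sets. Both $\X_\theta^{OTW}$ and its cover are the one-point compactification $\alf\cup\{\vec0\}$. Every element of the groupoid other than the unit $\vec0$ is isolated.

\begin{example}\label{many}
Let $\Lambda$ be infinite and let $\alf=\Lambda\times\{0,1,2\}$. Put $\theta(\lambda,j)=(\lambda,0)$ and $\Y=\X_\theta$. For $\lambda_0\in\Lambda$, let $\theta'$ agree with $\theta$ except that $\theta'(\lambda_0,2)=(\lambda_0,1)$, and put $\X=\X_{\theta'}$. These subshifts are not conjugate in either sense, since $\sigma^2=\sigma$ holds on $\Y$ but not on $\X$.

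Both have the groupoid
\[\{((\lambda,i),k,(\lambda,j)):\lambda\in\Lambda,\ 0\le i,j\le2,\ k\in\Z\}\cup\{\vec0\}.\]
So $\X^{OTW}=\Y^{OTW}$ as spaces, and $\TO_\X=\TO_\Y$. If a weight $u$ is constant on $\{\lambda_0\}\times\{0,1,2\}$, then the two cocycles $c_u$ coincide, and so do the two automorphisms $\gamma^u$.

A continuous function on $\Y^{OTW}$ differs from its value at $\vec0$ at only countably many points, and at only finitely many if it is integer-valued. Hence, given fewer than $|\alf|$ weighted circle actions on $\TO_\Y$, we can choose $\lambda_0$ so that the identity map intertwines all of them. If $\alf$ is uncountable, the same holds for fewer than $|\alf|$ automorphisms $\gamma^u$.
\end{example}

\begin{example}\label{noL}
Take $\alf=\N$, $\theta(n)=n+1$ and $\theta'(n)=\max(n-1,0)$. In both groupoids the orbits are $\N$ and $\{\vec0\}$. The isotropy over $\N$ is trivial for $\theta$ and is $\Z$ for $\theta'$. So $\TO_{\X_\theta}$ and $\TO_{\X_{\theta'}}$ are the unitizations of $\mathbb K$ and $\mathbb K\otimes C(\T)$, where $\mathbb K$ denotes the compact operators. They are not isomorphic. On the other hand, any map between the two groupoids that preserves ranges and sources, and sends units to units, is continuous.
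\end{example}

\subsection*{The product topology}
An isometric conjugacy $h$ permutes the cylinders of length one and satisfies $h(x)_n=h(\sigma^nx)_0$. It is therefore a renaming of the letters. Slightly more general conjugacies already change $\TO_\X$.

\begin{example}\label{block}
Let $\X=\N^\N$, let $h(x)=((x_0,x_1),(x_1,x_2),\ldots)$, and let $\Y=h(\X)$. Then $\Y$ is a subshift over $\N^2$, and $h$ is a topological conjugacy with $d(x,x')\le d(hx,hx')\le2d(x,x')$. The algebra $\TO_\X$ is generated by a sequence of isometries with orthogonal ranges, so it is the simple algebra $\CO_\infty$.

In $\Y$, each $C(\alpha,\beta)$ with $(\alpha,\beta)\ne(\omega,\omega)$ lies in one of the sets $h(Z_n)$. So, for each $A\in\CU$, exactly one of $A$ and its complement meets only finitely many of these sets. Send $p_A$ to $0$ in the first case and to $1$ in the second, and send every $s_a$ to $0$. This defines a character of $\TO_\Y$ with nonzero kernel. Thus $\TO_\Y$ is not simple, and is not Morita equivalent to $\TO_\X$.
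\end{example}

Subshifts over a countable alphabet form a standard Borel space when they are coded by their languages.

\begin{proposition}\label{analytic}
There is a countable Markov shift whose topological conjugacy class is not analytic. Hence topological conjugacy of countable Markov shifts is not Borel reducible to any analytic equivalence relation, such as isomorphism of separable C*-algebras \cite{FTT}.
\end{proposition}

\begin{proof}
Let $\N^*$ be the set of finite words over $\N$, and let $T\subseteq\N^*$ be a nonempty tree. Let $\X_T$ be the Markov shift with letters $(t,w)\in(T\cup\{\ast\})\times\N^*$ and with the transitions
\[(t,wn)\to(t,w),\qquad(t,\omega)\to(\ast,\omega),\qquad(t,\omega)\to(tn,\omega)\ \text{ if }t,tn\in T,\]
where $n\in\N$. The map $T\mapsto\CL_{\X_T}$ is continuous. Every point of $\X_T$ has countably infinitely many preimages.

Suppose that $T$ has no infinite branch. Then every point eventually reaches $(\ast,\omega)^\infty$, and is isolated. So $\X_T$ is the discrete rooted tree in which every vertex has countably infinitely many children, and $\sigma$ is the parent map, fixing the root. In particular, $\X_T$ is conjugate to $\X_{\{\omega\}}$. If $T$ has an infinite branch, then some point never reaches a fixed point, so $\X_T$ is not conjugate to $\X_{\{\omega\}}$. The set of trees without infinite branches is not analytic \cite[Section~27.A]{Kec}, and the result follows.
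\end{proof}

\section{Recovering the dynamics from the algebras}\label{dynamical}

Let $K_1$ and $K_2$ be compactifications of subshifts $\X_1$ and $\X_2$, with groupoids $G_1$ and $G_2$. We start with the easy direction, which for OTW-subshifts is essentially in \cite[Theorem~7.6]{BCGW1}.

\begin{proposition}\label{lift}
A conjugacy $h:K_1\to K_2$ induces a *-isomorphism $\Phi:\CO(K_1)\to\CO(K_2)$ such that $\Phi(\CT(K_1))=\CT(K_2)$ and $\Phi\gamma^{u\circ h}=\gamma^u\Phi$ for all $u\in C(K_2,\T)$.
\end{proposition}

\begin{proof}
By Lemma~\ref{compact}, $h$ carries $\X_1$ onto $\X_2$. It preserves clopen sets and sections, so it carries $\CU_{K_1}$ onto $\CU_{K_2}$. The induced homeomorphism of the covers lifts $h$ and intertwines the maps $\tau$, together with their domains. It thus induces a groupoid isomorphism, and a *-isomorphism with $\Phi(s_U)=s_{h(U)}$ and $\Phi(f)=f\circ h^{-1}$ for $f\in C(K_1)$.
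\end{proof}

\begin{lemma}\label{normal}
Let $\Phi:\CO(K_1)\to\CO(K_2)$ be a *-isomorphism, and let $\varphi:\HK_1\to\HK_2$ be a homeomorphism with $\Phi(f)=f\circ\varphi^{-1}$ for $f\in C(\HK_1)$. Let $B\subseteq G_1$ be a compact open bisection, and put $N_B=\{k\in G_2:\Phi(1_B)(k)\ne0\}$. Then $N_B$ is open and $r(N_B)=\varphi(r(B))$. If $g\in B$, $k\in N_B$ and $r(k)=\varphi(r(g))$, then $s(k)=\varphi(s(g))$.
\end{lemma}

\begin{proof}
Put $b=\Phi(1_B)$. Then $\sum_{r(k)=\zeta}|b(k)|^2=bb^*(\zeta)=1_{\varphi(r(B))}(\zeta)$ for all $\zeta\in\HK_2$, which identifies $r(N_B)$. For $f\in C(\HK_1)$ we have $1_Bf=f'1_B$, where $f'\in C(\HK_1)$ satisfies $f'(r(g))=f(s(g))$ for $g\in B$. Applying $\Phi$ and evaluating at $k$ gives $f(\varphi^{-1}s(k))=f(s(g))$. Since $f$ is arbitrary, the last claim follows.
\end{proof}

The next proposition is the heart of the paper. As in \cite{ABCE}, we recover the diagonal as a joint fixed-point algebra. We then work with $\kappa$ on a comeagre set, in place of a groupoid reconstruction theorem.

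\begin{proposition}\label{rigid}
Let $h:K_1\to K_2$ be a homeomorphism, and let $\CW\subseteq C(K_2,\T)$ separate $\X_2\cup h(\X_1)$. Let $\Phi:\CO(K_1)\to\CO(K_2)$ be a *-isomorphism with $\Phi\gamma^{u\circ h}=\gamma^u\Phi$ for all $u\in\CW$. Then $h$ is a conjugacy. Moreover, there is a homeomorphism $\varphi:\HK_1\to\HK_2$ with $\pi\varphi=h\pi$ such that
\[\Phi(f)=f\circ\varphi^{-1}\quad(f\in C(\HK_1)),\qquad\Phi\gamma^{w\circ\varphi}=\gamma^w\Phi\quad(w\in C(\HK_2,\T)).\]
\end{proposition}

\begin{proof}
The hypotheses are symmetric: they also hold for $h^{-1}$, $\Phi^{-1}$ and $\{u\circ h:u\in\CW\}$.

\emph{Step 1: the diagonal.} Let $b\in\CO(K_2)$ be fixed by every $\gamma^u$ with $u\in\CW$. If $b(k)\ne0$ and $\pi r(k)\in\X_2$, then $\langle u,\kappa(k)\rangle=1$ for all $u\in\CW$. So $\kappa(k)=0$, and $k$ is a unit by Lemma~\ref{chain}. Such elements $k$ are dense in the open set $\{b\ne0\}$, by (C3) and because $r$ is open. The unit space is closed, so $b\in C(\HK_2)$.

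Thus the joint fixed-point algebra is $C(\HK_2)$. By symmetry the one on the other side is $C(\HK_1)$. Hence there is a homeomorphism $\varphi$ with $\Phi(f)=f\circ\varphi^{-1}$ for $f\in C(\HK_1)$.

\emph{Step 2: a comeagre set.} By (C3) and Baire's theorem, the set
\[E=\{\xi\in\HK_1:\pi\xi\in\X_1,\ \pi\varphi\xi\in\X_2\}\]
is dense. Let $O\subseteq\dom\tau$ be a clopen subset of $\HK_1$ on which $\tau$ is injective. Put $B=\{(\xi,1,\tau\xi):\xi\in O\}$ and $b=\Phi(1_B)$.

Let $\xi\in E\cap O$. By Lemma~\ref{normal} there is $k\in N_B$ with $r(k)=\varphi\xi$, and every such $k$ has $s(k)=\varphi\tau\xi$. In particular, $\tau(E)\subseteq E$ by (C3). For $u\in\CW$ we have $\gamma^u(b)=\Phi(u\circ h\circ\pi)\,b$. Evaluating at $k$ gives $\langle u,\kappa(k)\rangle=u(h\pi\xi)$. Since $\kappa(k)-\delta_{h\pi\xi}$ is supported in $\X_2\cup h(\X_1)$, we conclude that
\[\kappa(k)=\delta_{h\pi\xi}.\]

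Call $\xi\in E$ \emph{good} if $\pi\varphi\xi=h\pi\xi$. This notion is symmetric in the two systems. Lemma~\ref{chain} and symmetry give the following.
\begin{enumerate}[(a)]
\item If $\xi$ is good, then $k=(\varphi\xi,1,\tau\varphi\xi)$, and so $\varphi\tau\xi=\tau\varphi\xi$.
\item If $\xi$ is not good, then $h\pi\xi$ is a fixed point in the forward orbit of $\pi\varphi\xi$, and $h^{-1}\pi\varphi\xi$ is a fixed point in the forward orbit of $\pi\xi$.
\end{enumerate}
The forward orbit of a fixed point is a singleton. So by (b), $\xi$ is good whenever $\pi\xi$ or $\pi\varphi\xi$ is a fixed point.

\emph{Step 3: every point of $E$ is good.} Let $\eta\in E$ be such that $\pi\eta$ is a fixed point. Then $\eta$ and $\tau\eta$ are both good, and (a) gives
\[h\pi\eta=h\pi\tau\eta=\pi\varphi\tau\eta=\pi\tau\varphi\eta=\sigma h\pi\eta.\]
So $h\pi\eta$ is a fixed point. Now suppose that $\xi\in E$ is not good. By (b), for some $i$ the point $\eta=\tau^i\xi\in E$ lies over the fixed point $h^{-1}\pi\varphi\xi$. Then $\pi\varphi\xi=h\pi\eta$ is a fixed point, so $\xi$ is good, a contradiction. By density, $\pi\varphi=h\pi$ on all of $\HK_1$.

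\emph{Step 4: conclusion.} Let $\Sigma=\{(\zeta,1,\tau\zeta):\zeta\in\dom\tau\}\subseteq G_2$. It is closed, being the set of elements of degree $1$ on which $\tau r=s$. By (a), $\Sigma$ contains the dense subset $N_B\cap r^{-1}(\varphi(E))$ of $N_B$. Hence $N_B\subseteq\Sigma$. By Lemma~\ref{normal}, $\varphi(O)\subseteq\dom\tau$ and $\varphi\tau=\tau\varphi$ on $O$.

As $O$ is arbitrary, and by symmetry, $\varphi$ intertwines the maps $\tau$ together with their domains. Since $\pi$ is onto, (C1) shows that $h$ is a conjugacy. Finally, $N_B\subseteq\Sigma$ gives $\gamma^w(b)=wb=\Phi\gamma^{w\circ\varphi}(1_B)$ for every $w\in C(\HK_2,\T)$. The elements $1_B$ and $C(\HK_1)$ generate $\CO(K_1)$, which finishes the proof.
\end{proof}

\begin{remark}\label{covers}
This proof and that of Lemma~\ref{chain} use only (C1)--(C3). These properties still hold when $(K,D,\sigma,\X,\pi)$ is replaced by $(\HK,\dom\tau,\tau,\pi^{-1}(\X),\mathrm{id})$. So Proposition~\ref{rigid} also applies to homeomorphisms of the covers.
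\end{remark}

We can now prove the main theorems. Condition (iii) below is the condition of \cite[Theorem~6.9]{BCGW2}.

\begin{theorem}\label{otw}
Let $\X$ and $\Y$ be subshifts over arbitrary alphabets, and let $h:\X^{OTW}\to\Y^{OTW}$ be a homeomorphism. Let $\CW\subseteq C(\Y^{OTW},\T)$ be any family that separates $\Y^{OTW}$. The following are equivalent:
\begin{enumerate}[(i)]
\item $h$ is a conjugacy;
\item there is a *-isomorphism $\Phi:\TO_\X\to\TO_\Y$ with $\Phi\gamma^{u\circ h}=\gamma^u\Phi$ for all $u\in\CW$;
\item there are a *-isomorphism $\Phi:\TO_\X\to\TO_\Y$ and a homeomorphism $\widetilde h$ of the covers such that $\Phi(f)=f\circ h^{-1}$ for all $f\in C(\X^{OTW})$, and $\Phi\gamma^{z^{g\circ\widetilde h}}=\gamma^{z^g}\Phi$ for all $z\in\T$ and all continuous integer-valued $g$ on the cover of $\Y^{OTW}$.
\end{enumerate}
Moreover, every $\Phi$ as in (ii) satisfies (iii), preserves the diagonal and is gauge-equivariant.
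\end{theorem}

\begin{proof}
Proposition~\ref{lift} gives (i)$\Rightarrow$(ii). Proposition~\ref{rigid} gives (ii)$\Rightarrow$(iii), with $\widetilde h=\varphi$, and the last assertion.

Assume (iii). The weights $z^g$ separate the cover. By Remark~\ref{covers}, $\widetilde h$ intertwines the maps $\tau$ with their domains, and $\Phi(f)=f\circ\widetilde h^{-1}$ on the diagonal. Comparing this with the formula for $\Phi$ on $C(\X^{OTW})$ gives $\pi\widetilde h=h\pi$. So $h$ is a conjugacy by (C1).
\end{proof}

\begin{theorem}\label{product}
Let $\X$ and $\Y$ be subshifts over arbitrary alphabets, and let $h:\X\to\Y$ be a homeomorphism for the product topologies. Let $\CW\subseteq C(\Y,\T)=C(\Y^{SC},\T)$ be any family that separates $\Y$. Then $h$ is a topological conjugacy if and only if there is a *-isomorphism $\Phi:\CO^{SC}_\X\to\CO^{SC}_\Y$ with $\Phi\gamma^{u\circ h}=\gamma^u\Phi$ for all $u\in\CW$. Every such $\Phi$ preserves the diagonal and is gauge-equivariant.
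\end{theorem}

\begin{proof}
Extend $h$ to a homeomorphism $\X^{SC}\to\Y^{SC}$. Since $\Y\cup h(\X)=\Y$, we may apply Lemma~\ref{compact}(iii) and Propositions~\ref{lift} and~\ref{rigid}.
\end{proof}

\begin{corollary}\label{single}
Suppose that the alphabet of $\Y$ is countable. In the setting of Theorem~\ref{otw} or of Theorem~\ref{product}, $h$ is a conjugacy if and only if some *-isomorphism of the respective C*-algebras conjugates the single automorphism $\gamma^{u_\Y\circ h}$ to $\gamma^{u_\Y}$.
\end{corollary}

\begin{proof}
By Lemma~\ref{weights}, $u_\Y$ separates $\Y^{OTW}$, and so its restriction separates $\Y$.
\end{proof}

\begin{remark}\label{optimal}
Suppose that the alphabet $\alf$ of $\Y$ is infinite. By Lemma~\ref{weights}(i), $|\alf|$ automorphisms, or $|\alf|$ weighted circle actions, are enough in Theorem~\ref{otw}. Example~\ref{many} shows that fewer circle actions do not suffice in general, and that fewer automorphisms do not suffice when $\alf$ is uncountable. They do not even force the subshifts to be conjugate by some other map, and it does not help to require that $\Phi$ implement $h$ and be gauge-equivariant. We do not determine the least number of circle actions for finite alphabets.
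\end{remark}

Next we give an invariant that does not refer to a homeomorphism.

\begin{theorem}\label{bare}
Let $K_1$ and $K_2$ be both the OTW, or both the Stone--\v{C}ech, compactifications of subshifts over arbitrary alphabets. The following are equivalent:
\begin{enumerate}[(i)]
\item $K_1$ and $K_2$ are conjugate;
\item some *-isomorphism $\CO(K_1)\to\CO(K_2)$ carries $\CT(K_1)$ onto $\CT(K_2)$;
\item $\CT(K_1)$ and $\CT(K_2)$ are isomorphic as complex algebras.
\end{enumerate}
Thus $\CT(\X^{OTW})$ is a complete invariant for conjugacy of OTW-subshifts, and $\CT(\X^{SC})$ is a complete invariant for topological conjugacy.
\end{theorem}

\begin{proof}
By Proposition~\ref{lift}, only (iii)$\Rightarrow$(i) needs proof. We first describe the characters of $\CT(K)$, which are automatically continuous. Say that a character $\chi$ \emph{lies over} $x\in K$ if it restricts to evaluation at $x$ on $C(K)$. The character $b\mapsto b_0(x)$ lies over $x$.

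Let $\chi$ lie over $x$. If $e$ is an idempotent, then $z\mapsto\chi(\gamma^z(e))$ is continuous with values in $\{0,1\}$, and so is constant. By \eqref{coeff}, $\chi(e)=e_0(x)$. Hence two characters lie over the same point if and only if they agree on all idempotents.

If $\chi(s_U)\ne0$, then \eqref{rel} gives $x\in\overline U$ and $f(x)=f(\sigma x)$ for all $f\in C(K)$. So $b\mapsto b_0(x)$ is the only character over $x$ unless $x$ is a fixed point. Over a fixed point, \eqref{coeff} provides the distinct characters $b\mapsto\sum_nb_n(x)z^n$ for $|z|<1$.

Now let $\Theta:\CT(K_1)\to\CT(K_2)$ be an algebra isomorphism. By the above there is a bijection $h:K_1\to K_2$ such that $\chi$ lies over $x$ if and only if $\chi\Theta^{-1}$ lies over $h(x)$. It matches the fixed points of the two systems. For clopen $V$, the set $h(V)=\{y:\Theta(1_V)_0(y)=1\}$ is clopen. By symmetry, $h$ is a homeomorphism.

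Let $x\in D_1$ be a point that is not fixed, and put $y=h(x)$ and $y'=h(\sigma x)$. By \eqref{coeff},
\[\rho(b)=\begin{pmatrix}b_0(x)&b_1(x)\\0&b_0(\sigma x)\end{pmatrix}\]
is a homomorphism of $\CT(K_1)$ onto the upper triangular matrices. The diagonal entries $\chi$ and $\chi'$ of $\rho'=\rho\Theta^{-1}$ lie over the distinct points $y$ and $y'$. Choose a clopen set $V$ containing $y$ but not $y'$. After conjugating $\rho'$ by an upper triangular matrix, we may assume that $\rho'(1_V)=\operatorname{diag}(1,0)$. Then $\rho'$ is diagonal on $C(K_2)$. Its upper right entry $\ell$ is a nonzero functional that vanishes on $C(K_2)$ and satisfies
\[\ell(bc)=\chi(b)\ell(c)+\ell(b)\chi'(c).\]
Since $y$ is not a fixed point, $\chi(b)=b_0(y)$.

Choose $b$ with $b_0=0$ and $\ell(b)\ne0$. We have $\ell(fc)=0$ whenever $f\in C(K_2)$ vanishes at $y$. So Lemma~\ref{factor} forces $y\in D_2$. If $y\in\X_2$, the same lemma gives $\ell(b)=\ell(s_{y_0})\chi'(b')$, and hence $\ell(s_{y_0})\neq0$. Applying $\ell$ to the last relation of \eqref{rel}, with $U=Z_{y_0}$, gives $f(y')=f(\sigma y)$ for all $f\in C(K_2)$. So $y'=\sigma y$.

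Taking the fixed points into account, we have shown that $h(D_1)\subseteq D_2$, and that $h\sigma=\sigma h$ on the dense subset $D_1\cap h^{-1}(\X_2)$ of $D_1$. By continuity and symmetry, $h$ is a conjugacy.
\end{proof}

We finish with orbit equivalence, for which we take $K_i=\X_i^{OTW}$. By \cite[Theorem~6.4]{BCGW1}, $G_i$ is the transformation groupoid of the partial action of the free group on $\HK_i$ studied in \cite{BCGW2}. In particular, it is a disjoint union of compact open bisections.

A \emph{lift} of a homeomorphism $\varphi:\HK_1\to\HK_2$ is a continuous map $L:G_1\to G_2$ with $rL=\varphi r$ and $sL=\varphi s$. Lifts are local homeomorphisms, because $r$ is one. In these terms, $\varphi$ is a \emph{continuous orbit equivalence} of the partial actions, as in \cite[Definition~6.6]{BCGW2}, exactly when $\varphi$ and $\varphi^{-1}$ both have lifts. Let $P_i$ be the set of isolated points of $\HK_i$ with nontrivial isotropy. Condition (L) implies $P_i=\emptyset$ \cite[Theorem~6.5]{BCGW2}.

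\begin{theorem}\label{coe}
Let $\X_1$ and $\X_2$ be subshifts over arbitrary alphabets, and let $\varphi:\HK_1\to\HK_2$ be a homeomorphism. The following are equivalent:
\begin{enumerate}[(i)]
\item $\varphi$ is a continuous orbit equivalence and $\varphi(P_1)=P_2$;
\item $\varphi$ extends to an isomorphism $G_1\to G_2$ of topological groupoids;
\item some *-isomorphism $\Phi:\TO_{\X_1}\to\TO_{\X_2}$ has $\Phi(f)=f\circ\varphi^{-1}$ for all $f\in C(\HK_1)$.
\end{enumerate}
The condition $\varphi(P_1)=P_2$ cannot be omitted.
\end{theorem}

\begin{proof}
The implication (ii)$\Rightarrow$(iii) is clear, and Example~\ref{noL} gives the last assertion.

(iii)$\Rightarrow$(i) Let $B\subseteq G_1$ be a compact open bisection. By Lemma~\ref{normal}, open bisections inside $N_B$ provide a lift of $\varphi$ near each point of $B$. A finite clopen partition of $B$ then gives a lift on $B$, and these lifts assemble to a lift on $G_1$. The same holds for $\varphi^{-1}$. An isolated point $\xi$ belongs to $P_i$ exactly when the corner cut out by $1_{\{\xi\}}$ has dimension greater than one. So $\varphi(P_1)=P_2$.

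(i)$\Rightarrow$(ii) Let $I_i$ be the interior of the isotropy of $G_i$. A non-unit element of $I_i$ has a neighbourhood in $I_i$ which is the support of some $s_\alpha p_As_\beta^*$, with $|\alpha|\ne|\beta|$ and $A\subseteq F_\alpha\cap F_\beta$. Then $\alpha x=\beta x$ for all $x\in A$, so $A$ and $O_A$ are singletons. Hence $I_i$ consists of the units and of the infinite cyclic isotropy groups at the points of $P_i$.

Given a lift $L$ of $\varphi$, put $\psi(\xi)=L(\xi,1,\tau\xi)$ for $\xi\in\dom\tau$. The formula
\[\Psi(\xi,m-n,\eta)=\psi(\xi)\cdots\psi(\tau^{m-1}\xi)\,\psi(\tau^{n-1}\eta)^{-1}\cdots\psi(\eta)^{-1}\]
defines a lift of $\varphi$ that is a homomorphism. In the same way we obtain a homomorphism $\Psi'$ lifting $\varphi^{-1}$. The map $g\mapsto\Psi'\Psi(g)g^{-1}$ is a lift of nothing more than the range: it is continuous and preserves $r$, so it is open. It takes values in the isotropy, and hence in $I_1$. Therefore
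\[M=\{\xi\in\dom\tau:\Psi'\Psi(\xi,1,\tau\xi)\ne(\xi,1,\tau\xi)\}\]
is contained in $P_1$. It is closed in $\dom\tau$, because the unit space is open. So $\psi$ stays continuous if we change it on $M$.

Let $C\subseteq P_1$ be a periodic orbit, of length $p$. If $C\cap M=\emptyset$, then $\Psi'\Psi$ is the identity on the isotropy groups over $C$. These groups and their targets are infinite cyclic, so $\Psi$ is bijective on them. Otherwise choose $\xi\in C\cap M$, and multiply $\psi(\xi)$ on the left by an element of the isotropy group of $\varphi\xi$ so that $\Psi(\xi,p,\xi)$ becomes a generator of that group.

Do this for all $C$. Every point of $P_1$ eventually reaches such an orbit, so the new lift $\Psi$ maps $I_1$ bijectively onto $I_2$. As before, $\Psi'\Psi(g)g^{-1}\in I_1$ and $\Psi\Psi'(k)k^{-1}\in I_2$ for all $g\in G_1$ and $k\in G_2$. The first relation shows that the kernel of $\Psi$ lies in $I_1$, and so consists of units. The second shows that $\Psi$ is onto. Thus $\Psi$ is a bijective homomorphism and a local homeomorphism.
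\end{proof}

\begin{thebibliography}{99}

\bibitem{AER} S.~E. Arklint, S.~Eilers and E.~Ruiz, \emph{A dynamical characterization of diagonal preserving $*$-isomorphisms of graph C*-algebras}, arXiv:1605.01202.

\bibitem{ABCE} B.~Armstrong, K.~A. Brix, T.~M. Carlsen and S.~Eilers, \emph{Conjugacy of local homeomorphisms via groupoids and C*-algebras}, arXiv:2105.00479.

\bibitem{BCGW1} G.~Boava, G.~G. de Castro, D.~Gon\c{c}alves and D.~W. van Wyk, \emph{Algebras of one-sided subshifts over arbitrary alphabets}, arXiv:2211.02148.

\bibitem{BCGW2} G.~Boava, G.~G. de Castro, D.~Gon\c{c}alves and D.~W. van Wyk, \emph{C*-algebras of one-sided subshifts over arbitrary alphabets}, arXiv:2312.17644.

\bibitem{Brix} K.~A. Brix, \emph{Invertible and noninvertible symbolic dynamics and their C*-algebras}, arXiv:2212.11188.

\bibitem{BC} K.~A. Brix and T.~M. Carlsen, \emph{C*-algebras, groupoids and covers of shift spaces}, arXiv:1910.01938.

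\bibitem{CEOR} T.~M. Carlsen, S.~Eilers, E.~Ortega and G.~Restorff, \emph{Flow equivalence and orbit equivalence for shifts of finite type and isomorphism of their groupoids}, arXiv:1610.09945.

\bibitem{CW} T.~M. Carlsen and M.~L. Winger, \emph{Orbit equivalence of graphs and isomorphism of graph groupoids}, arXiv:1610.09942.

\bibitem{CaK} G.~G. de Castro and E.~J. Kang, \emph{A categorical interpretation of continuous orbit equivalence for partial dynamical systems}, arXiv:2412.03813.

\bibitem{CK} J.~Cuntz and W.~Krieger, \emph{A class of C*-algebras and topological Markov chains}, Invent. Math. 56 (1980), 251--268.

\bibitem{DK} K.~R. Davidson and E.~G. Katsoulis, \emph{Isomorphisms between topological conjugacy algebras}, J. Reine Angew. Math. 621 (2008), 29--51.

\bibitem{Eng} R.~Engelking, \emph{General Topology}, Heldermann, 1989.

\bibitem{FTT} I.~Farah, A.~S. Toms and A.~T\"ornquist, \emph{Turbulence, orbit equivalence, and the classification of nuclear C*-algebras}, J. Reine Angew. Math. 688 (2014), 101--146.

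\bibitem{Kec} A.~S. Kechris, \emph{Classical Descriptive Set Theory}, Springer, 1995.

\bibitem{Mat} K.~Matsumoto, \emph{On one-sided topological conjugacy of topological Markov shifts and gauge actions on Cuntz--Krieger algebras}, arXiv:2007.01974.

\bibitem{OTW} W.~Ott, M.~Tomforde and P.~Willis, \emph{One-sided shift spaces over infinite alphabets}, arXiv:1209.1760.

\bibitem{Ren} J.~Renault, \emph{A Groupoid Approach to C*-Algebras}, Lecture Notes in Math. 793, Springer, 1980.

\bibitem{Tho} K.~Thomsen, \emph{On the C*-algebra of a locally injective surjection and its KMS states}, Comm. Math. Phys. 302 (2011), 403--423.

\end{thebibliography}

\end{document}
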